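\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ball}{\operatorname{ball}}

\begin{document}
\title{Asymptotic lifts by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a normal unital completely positive map $L$ on a dual operator system, Arveson proved that there is a unique reversible system with the same asymptotic behavior, the {\em asymptotic lift} of $L$. We give a short proof. The formula that defines an asymptotic lift says that a certain map into its predual is an isometry, and existence and uniqueness are the two directions of the Hahn--Banach theorem for that map.

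We also recover Arveson's three other main results: the lift is a $W^*$-dynamical system when $L$ acts on a von Neumann algebra, it is the tail flow of an injective dilation, and its action is trivial iff $L$ oscillates slowly. The first two follow from one lemma on increasing corners.
\end{abstract}
\maketitle

\section{Introduction}\label{S:in}

In what follows, {\em UCP} abbreviates normal, unital and completely positive. The powers of a UCP map $L:M\to M$ form an irreversible dynamical system, and one would like to describe the part of it that survives as time tends to infinity. For an irreducible stochastic matrix the answer is a cyclic permutation, by the theorem of Frobenius. The general answer was found by Arveson \cite[Theorem 3.2]{arv}. There is an essentially unique automorphism $\alpha:N\to N$ that lifts $L$ through a map $E:N\to M$, nondegenerately, in such a way that
$$
\|\rho\circ E\|=\lim_{k\to\infty}\|\rho\circ L^k\|
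$$
for all normal functionals $\rho$, on $M$ and on the matrix systems over $M$.

The proof in \cite{arv} treats existence and uniqueness separately. Existence is obtained from a convergent subnet of a triangular array. Uniqueness rests on three lemmas, which involve two more subnets and a separation argument, followed by a weak$^*$ approximation. Arveson and St\o rmer \cite{arvSt} adapt that proof to positive maps, and Arveson and Courtney \cite{arvCo} rely on it for endomorphisms. Semigroups are the subject of Courtney's thesis \cite{cou}, which we have not been able to consult.

Our approach is to make the right side of the displayed formula the norm of a space $V$ that depends only on $L$. Every reversible lift receives a natural map $T:V\to N_*$, and the formula asserts that $T$ is isometric. The dual of $V$ is Arveson's space of inverse sequences. Passing to the adjoint of $T$ therefore proves both halves of the theorem at once, with no subnets and no approximation.

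The main result is Theorem \ref{exThm}, whose proof uses only the Hahn--Banach theorem and the relation between complete positivity and complete contractivity. Theorems \ref{vnThm}, \ref{soThm} and \ref{tfThm} are Theorems 5.1, 6.1 and 7.1 of \cite{arv}; they are not needed for the main result. No result of \cite{arv} is assumed.

The ingredients are old. Inverse sequences and the map $\theta$ of Section \ref{S:rl} come from \cite{arv}. The space $V$ is a direct limit of copies of $M_*$, and Lemma \ref{exLem1} is a case of the familiar duality between direct and inverse limits of Banach spaces (see \cite[\S 11.8]{sem} for these limits and \cite[Theorem 2.9]{gwi} for another case). Seminorms of this kind underlie the isometric asymptotes of operator theory \cite{ker}, and for Markov operators their relation to space-time harmonic functions goes back to Derriennic \cite{der}. The iteration of Stinespring's theorem in Section \ref{S:vn} is standard in dilation theory \cite{bhat}, and Das and Peterson \cite[Appendix A]{dasPet} use it to construct Poisson boundaries. Lemma \ref{vnLem} is a space-time version of the lifting of fixed points through increasing corners found in \cite[Appendix]{izu} and \cite{pru}. What we contribute is the reduction of Arveson's theorems to Lemmas \ref{exLem2} and \ref{vnLem}.

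\section{Reversible lifts and inverse sequences}\label{S:rl}

A {\em dual operator system} is a weak$^*$-closed self-adjoint subspace $M\subseteq\mathcal B(H)$ that contains $\mathbf 1$. It is the dual of the Banach space $M_*$ of its normal (that is, weak$^*$-continuous) linear functionals. An {\em isomorphism} is a UCP map with a UCP inverse. We write $M^{(n)}$ for the system of $n\times n$ matrices over $M$, $X'$ for the dual of a seminormed space $X$, and $\ball X$ for its closed unit ball. We use the standard fact that a unital linear map of operator systems is completely positive iff it is completely contractive \cite[Chapter 3]{pau}, and the Hahn--Banach theorem in the following form.

\begin{lem}\label{hbLem}
A linear contraction $T:X\to Y$ of seminormed spaces is isometric iff its adjoint satisfies $T'(\ball Y')=\ball X'$.
\end{lem}

\begin{proof}
If $T$ is isometric and $f\in\ball X'$, then $Tx\mapsto f(x)$ is a well-defined contractive functional on $T(X)$, and any extension $g\in\ball Y'$ satisfies $T'g=f$. Conversely, if $T'(\ball Y')=\ball X'$, then
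$$
\|Tx\|=\sup_{g\in\ball Y'}|(T'g)(x)|=\sup_{f\in\ball X'}|f(x)|=\|x\|. \qedhere
$$
\end{proof}

\begin{rem}[Recognizing isomorphisms]\label{rlRem}
A UCP map $\theta$ is an isomorphism iff it is a surjective complete isometry. Necessity is clear. For sufficiency, $\theta^{-1}$ is unital and completely contractive, hence completely positive. The pre-adjoint $\theta_*$ is isometric by Lemma \ref{hbLem}, and it has dense range because $\theta$ is injective. So $\theta_*$ is invertible, and $\theta^{-1}=(\theta_*^{-1})'$ is normal.
\end{rem}

\begin{defn}
Let $L:M\to M$ be a UCP map on a dual operator system. A {\em reversible lift} $(N,\alpha,E)$ of $L$ consists of a dual operator system $N$, an isomorphism $\alpha:N\to N$, and a UCP map $E:N\to M$ such that $E\circ\alpha=L\circ E$. It is {\em nondegenerate} if $y=0$ is the only element of $N$ with $E(\alpha^{-k}(y))=0$ for all $k\geq0$.
\end{defn}

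Let $\mathcal S$ be the space of {\em inverse sequences}, namely the bounded sequences $x=(x_k)_{k\in\mathbb Z}$ in $M$ that satisfy $x_k=L(x_{k+1})$ for all $k$. A bounded sequence $(x_k)_{k\geq0}$ obeying this relation extends uniquely to an element of $\mathcal S$, with the same supremum norm. We view inverse sequences as diagonal operators on $\ell^2(\mathbb Z)\otimes H$. Since $L$ is normal, unital and $*$-preserving, $\mathcal S$ is a dual operator system. The shift $\sigma(x)_k=x_{k-1}$ is unitarily implemented, and together with $\epsilon(x)=x_0$ it gives a reversible lift $(\mathcal S,\sigma,\epsilon)$ of $L$.

Every reversible lift $(N,\alpha,E)$ has a {\em canonical map}
$$
\theta:N\to\mathcal S,\qquad \theta(y)=\big(E(\alpha^{-k}(y))\big)_{k\in\mathbb Z},
$$
which is UCP because it is a direct sum of UCP maps. It satisfies
\begin{equation}\label{rlEq}
\theta\circ\alpha=\sigma\circ\theta,\qquad \epsilon\circ\theta=E,
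\end{equation}
and it is injective iff the lift is nondegenerate. The canonical map of $(\mathcal S,\sigma,\epsilon)$ is the identity.

\section{Existence and uniqueness of asymptotic lifts}\label{S:ex}

In this section we prove the main result by showing that a lift is asymptotic exactly when its canonical map is an isomorphism.

\begin{defn}
A nondegenerate reversible lift $(N,\alpha,E)$ of $L$ is an {\em asymptotic lift} if, for all $n\geq1$ and $\rho\in M^{(n)}_*$,
\begin{equation}\label{exEq}
\|\rho\circ(\id_n\otimes E)\|=\lim_{k\to\infty}\|\rho\circ(\id_n\otimes L)^k\|.
\end{equation}
\end{defn}

\begin{thm}\label{exThm}
Let $L:M\to M$ be a UCP map on a dual operator system. Then $L$ has an asymptotic lift, namely $(\mathcal S,\sigma,\epsilon)$. For any two asymptotic lifts $(N_i,\alpha_i,E_i)$, $i=1,2$, there is exactly one isomorphism $\gamma:N_1\to N_2$ with $\gamma\circ\alpha_1=\alpha_2\circ\gamma$ and $E_2\circ\gamma=E_1$.
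\end{thm}

Let $V$ be the vector space of all sequences $v=(\rho_k)_{k\geq0}$ in $M_*$ such that $\rho_{k+1}=\rho_k\circ L$ for all large $k$. For large $k$ the norms $\|\rho_k\|$ decrease, and for $x\in\mathcal S$ we have $\rho_{k+1}(x_{k+1})=\rho_k(x_k)$. So we can define a seminorm and a pairing by
$$
\|v\|=\lim_{k\to\infty}\|\rho_k\|,\qquad \langle v,x\rangle=\rho_k(x_k)\quad(k\text{ large}).
$$

\begin{lem}\label{exLem1}
This pairing identifies $\mathcal S$ isometrically with $V'$.
\end{lem}

\begin{proof}
Clearly $|\langle v,x\rangle|\leq\|v\|\,\|x\|$. For $\rho\in M_*$, let
$$
[\rho]_k=(0,\dots,0,\rho,\rho\circ L,\rho\circ L^2,\dots)\in V,
$$
with $\rho$ in position $k$. Since $\langle[\rho]_k,x\rangle=\rho(x_k)$, the functional $\langle\,\cdot\,,x\rangle$ determines $x$.

Now let $f\in V'$. As $\|[\rho]_k\|\leq\|\rho\|$, the formula $\rho(x_k)=f([\rho]_k)$ defines an element $x_k\in(M_*)'=M$ with $\|x_k\|\leq\|f\|$. Two sequences that agree eventually differ by an element of seminorm zero, so $f$ takes the same value on both. Applied to $[\rho]_k$ and $[\rho\circ L]_{k+1}$, this gives $x_k=L(x_{k+1})$, so that $x\in\mathcal S$ and $\|x\|\leq\|f\|$. Applied to $v$ and $[\rho_k]_k$ with $k$ large, it gives $f(v)=\langle v,x\rangle$.
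\end{proof}

\begin{lem}\label{exLem2}
A reversible lift satisfies \eqref{exEq} for $n=1$ iff its canonical map satisfies $\theta(\ball N)=\ball\mathcal S$.
\end{lem}

\begin{proof}
Define a contraction $T:V\to N_*$ by $(Tv)(y)=\langle v,\theta(y)\rangle$. Explicitly, if the recursion for $v=(\rho_j)$ holds from the index $k$ on, then $Tv=\rho_k\circ E\circ\alpha^{-k}$, which is normal. Since $\alpha$ is a surjective isometry,
$$
\|Tv\|=\|\rho_k\circ E\|,\qquad\text{while}\qquad\|v\|=\lim_{m\to\infty}\|\rho_k\circ L^m\|.
$$
Every $\rho\in M_*$ occurs as such a $\rho_k$, as one sees by taking $v=[\rho]_0$. Thus the case $n=1$ of \eqref{exEq} says precisely that $T$ is isometric. By Lemma \ref{exLem1} the adjoint of $T$ is $\theta$, and Lemma \ref{hbLem} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exThm}]
Let $(N,\alpha,E)$ be a reversible lift of $L$. For each $n$, the triple $(N^{(n)},\id_n\otimes\alpha,\id_n\otimes E)$ is a reversible lift of $\id_n\otimes L$. A matrix of diagonal operators is a diagonal operator with matrix entries, so the inverse sequences of $\id_n\otimes L$ form the system $\mathcal S^{(n)}$, and the canonical map is $\id_n\otimes\theta$. By Lemma \ref{exLem2}, the given lift is therefore asymptotic iff $\theta$ is injective and every $\id_n\otimes\theta$ maps the unit ball onto the unit ball, that is, iff $\theta$ is a surjective complete isometry. By Remark \ref{rlRem},
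\begin{equation}\label{exCrit}
(N,\alpha,E)\text{ is asymptotic}\iff\theta:N\to\mathcal S\text{ is an isomorphism}.
\end{equation}

Existence follows, since the canonical map of $(\mathcal S,\sigma,\epsilon)$ is the identity. If two asymptotic lifts have canonical maps $\theta_1,\theta_2$, then $\gamma=\theta_2^{-1}\circ\theta_1$ is an isomorphism, and it satisfies the two required identities by \eqref{rlEq}. Conversely, those identities imply $E_2\circ\alpha_2^{-k}\circ\gamma=E_1\circ\alpha_1^{-k}$ for all $k$. Hence $\theta_2\circ\gamma=\theta_1$, which determines $\gamma$.
\end{proof}

\section{The case of von Neumann algebras}\label{S:vn}

In this section we represent $\mathcal S$ as a concrete algebra of operators. This replaces the ergodic projection and the theorems of Choi--Effros and Sakai that are used in \cite{arv}.

\begin{thm}\label{vnThm}
If $M$ is a von Neumann algebra and $(N,\alpha,E)$ is the asymptotic lift of a UCP map $L:M\to M$, then $N$ is isomorphic to a von Neumann algebra, on which $\alpha$ acts as a $*$-automorphism.
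\end{thm}

Recall that an injective normal $*$-homomorphism of a von Neumann algebra has weak$^*$-closed range and is an isomorphism onto that range.

\begin{lem}\label{vnLem}
Let $L$ be a UCP map on a von Neumann algebra $M$. Let $\pi_k:M\to\mathcal B(K)$, $k\geq0$, be injective normal $*$-homomorphisms such that the projections $p_k=\pi_k(\mathbf 1)$ increase to $\mathbf 1_K$ and
\begin{equation}\label{vnEq}
p_k\pi_{k+1}(x)p_k=\pi_k(L(x)),\qquad x\in M,\quad k\geq0.
\end{equation}
Then
$$
A=\{a\in\mathcal B(K):p_kap_k\in\pi_k(M)\text{ for all }k\geq0\}
$$
is a von Neumann algebra, and the formula $\Phi(a)_k=\pi_k^{-1}(p_kap_k)$, $k\geq0$, defines an isomorphism $\Phi:A\to\mathcal S$ of dual operator systems.
\end{lem}

\begin{proof}
Iterating \eqref{vnEq} gives $p_k\pi_m(x)p_k=\pi_k(L^{m-k}(x))$ for $m\geq k$. Clearly $A$ is a dual operator system. For $a,b\in A$ and $m\geq k$,
$$
p_kap_mbp_k=p_k(p_map_m)(p_mbp_m)p_k\in p_k\pi_m(M)p_k\subseteq\pi_k(M).
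$$
Letting $m\to\infty$, we get $p_kabp_k\in\pi_k(M)$. Hence $ab\in A$.

By \eqref{vnEq}, $\Phi$ takes values in $\mathcal S$, and it is UCP because its components are. It is completely isometric because $\|a\|=\sup_k\|p_kap_k\|$, and likewise for matrices over $A$. Given $x\in\mathcal S$, the bounded sequence $a_m=\pi_m(x_m)$ satisfies $p_ka_mp_k=a_k$ for $m\geq k$. It therefore converges weakly to an operator $a$ with $p_kap_k=a_k$ for all $k$, so that $a\in A$ and $\Phi(a)=x$. Now apply Remark \ref{rlRem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vnThm}]
Stinespring's theorem \cite{sti}, in its normal form, says that a UCP map $M\to\mathcal B(H')$ is the compression to $H'$ of a normal unital representation on a Hilbert space containing $H'$. Start with a faithful normal unital representation $\pi_0$ of $M$ on $H_0$. Given $\pi_k$ on $H_k$, let $\pi_{k+1}$ be the direct sum of $\pi_0$ and a Stinespring representation of $\pi_k\circ L$. It is faithful and acts on a space $H_{k+1}\supseteq H_k$. Let $K$ be the completion of $\bigcup_kH_k$, and extend each $\pi_k(x)$ by zero on $K\ominus H_k$. Lemma \ref{vnLem} applies, so $N\cong\mathcal S\cong A$.

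Viewed on $A$, both $\alpha$ and $\alpha^{-1}$ obey the Schwarz inequality, so
$$
a^*a=\alpha^{-1}(\alpha(a^*a))\geq\alpha^{-1}(\alpha(a)^*\alpha(a))\geq a^*a,\qquad a\in A.
$$
Thus $\alpha(a^*a)=\alpha(a)^*\alpha(a)$, and $\alpha$ is multiplicative by polarization.
\end{proof}

The last computation applies to any isomorphism between von Neumann algebras, so the multiplication on $N$ is unique.

\section{Triviality of the asymptotic dynamics}\label{S:so}

We now determine when $\alpha$ is the identity.

\begin{thm}\label{soThm}
Let $(N,\alpha,E)$ be the asymptotic lift of a UCP map $L$ on a dual operator system $M$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\alpha=\id$.
\item[(ii)] $L$ fixes every element of $\bigcap_kL^k(\ball M)$.
\item[(iii)] $\|\rho\circ L^k-\rho\circ L^{k+1}\|\to0$ for every $\rho\in M_*$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\implies$(iii): We have $(\rho-\rho\circ L)\circ E=\rho\circ E-\rho\circ E\circ\alpha=0$. Apply \eqref{exEq} to $\rho-\rho\circ L$.

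(iii)$\implies$(ii): If $x\in L^k(\ball M)$, then $|\rho(x-L(x))|\leq\|\rho\circ L^k-\rho\circ L^{k+1}\|$. Let $k\to\infty$.

(ii)$\implies$(i): For $x\in\ball\mathcal S$, each term $x_j=L^k(x_{j+k})$ lies in every $L^k(\ball M)$. Hence $x_{j-1}=L(x_j)=x_j$, so $\sigma=\id$. By Theorem \ref{exThm}, $\alpha$ is conjugate to $\sigma$.
\end{proof}

\section{Identification with the tail flow}\label{S:tf}

A dilation of $L$ to an injective endomorphism supplies the data of Lemma \ref{vnLem}, and the algebra $A$ is then its tail algebra. For endomorphisms with a kernel, see \cite{arvCo}.

\begin{thm}\label{tfThm}
Let $\beta$ be an injective normal unital $*$-endomorphism of a von Neumann algebra $R$, and let $p\in R$ be a projection with $p\leq\beta(p)$ and $\beta^k(p)\uparrow\mathbf 1$. Put $M=pRp$ and $L(x)=p\beta(x)p$, $x\in M$. Then the asymptotic lift of $L$ is $(R_\infty,\alpha,E)$, where $R_\infty=\bigcap_k\beta^k(R)$, $\alpha=\beta\restriction_{R_\infty}$ and $E(a)=pap$.
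\end{thm}

\begin{proof}
Since $\beta$ is injective, $\alpha$ is an automorphism of $R_\infty$, and $p\leq\beta(p)$ gives $L\circ E=E\circ\alpha$. Realize $R$ on a Hilbert space $K$. The maps $\pi_k=\beta^k\restriction_M$ satisfy the hypotheses of Lemma \ref{vnLem}, with $p_k=\beta^k(p)$ and $\pi_k(M)=p_k\beta^k(R)p_k$. The last formula shows that $R_\infty\subseteq A$. Conversely, each $a\in A$ is the strong limit of the operators $p_map_m\in\beta^m(R)$, so $a\in R_\infty$. Finally,
$$
\pi_k(E(\alpha^{-k}(a)))=\beta^k(p\,\alpha^{-k}(a)\,p)=p_kap_k,\qquad a\in R_\infty,\quad k\geq0.
$$
So the canonical map of $(R_\infty,\alpha,E)$ is the isomorphism $\Phi$, and \eqref{exCrit} completes the proof.
\end{proof}

\section{Concluding remarks}\label{S:cr}

\begin{rem}[The predual]
For an asymptotic lift, the map $T$ in the proof of Lemma \ref{exLem2} is isometric and has injective adjoint, hence dense range. Thus $N_*$ is the Hausdorff completion of $V$. In other words, the predual of the asymptotic lift is the Banach space direct limit of $M_*\to M_*\to\cdots$, with connecting maps $\rho\mapsto\rho\circ L$.
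\end{rem}

\begin{rem}[The Poisson boundary]
The fixed points of $\sigma$ are the constant sequences in $\mathcal S$. Hence $E$ restricts to an isomorphism of $\{y\in N:\alpha(y)=y\}$ onto $\{x\in M:L(x)=x\}$. When $M$ is a von Neumann algebra, this is the description of the Poisson boundary given in \cite[Section 8]{arv}.
\end{rem}

\end{document}
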